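# The lifetime of backoff protocols on a random-access channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Packets arrive at a slotted collision channel at rate $\lambda$, and a packet that has collided $k$ times is sent again with probability $1/W_k$ per slot. Every such protocol is known to be unstable for every $\lambda>0$, but the instability theorems do not say how long the channel works before it jams.

We determine this lifetime $\tau$ as $\lambda\downarrow0$ for all regularly growing windows $W_k$. We show that $\log\log\mathbb E[\tau]\sim\log W_\ell$, where $\ell=\lambda^{-1}\log(1/\lambda)$. The lifetime is $\exp(2^{[1+o(1)]\ell})$ for binary exponential backoff, and $\exp(\lambda^{-\alpha+o(1)})$ for polynomial backoff of degree $\alpha$.

*Keywords:* random-access protocols, exponential backoff, transition time, metastability.

*MSC2020:* 60K25, 60J10, 60F10, 90B18.

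## 1. Introduction

We describe the problem and its history in Section 1.1 and set up the model in Section 1.2. The results are in Section 1.3. Section 1.4 comments on them and explains how the proofs are arranged.

### 1.1. Motivation and background

A *backoff protocol* lets many users share a channel without coordination. Time is slotted, and a slot delivers a packet only if exactly one packet is sent in it. A packet that has collided $k$ times is sent again with probability $1/W_k$ in each slot. The choice $W_k=2^k$ is *binary exponential backoff*, the basis of Ethernet [14]. We use the model of Kelly [12], in which packets come from an unlimited population of users as a Poisson stream of rate $\lambda$.

In this model every protocol eventually fails. Kelly and MacPhee [13] showed that only finitely many packets are ever delivered when $\log W_k=o(k)$. Aldous [2] showed that binary exponential backoff is unstable for every $\lambda>0$, and conjectured the same for all backoff protocols. Goldberg, Jerrum, Kannan and Paterson [7] proved the conjecture for $\lambda\ge0.42$. Goldberg and Lapinskas proved it first for a class containing all non-decreasing windows [8], and recently in full [9].

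These theorems concern the limit $t\to\infty$ at fixed $\lambda$. When $\lambda$ is small, a channel that starts empty delivers nearly every packet at the first attempt, and the proofs in [2, 8, 9] begin by waiting for a rare fluctuation that ends this state. They leave open *how long the working state lasts*, which is what decides whether the instability can be observed.

For slotted ALOHA, where the retransmission probability is constant, the state is a single integer and this time has been analyzed [5, 6]. For growing windows the state is an infinite vector and the dynamics is not reversible. We know of no lower bound on the time in this case, and of no upper bound beyond those implicit in the instability proofs. Below we prove matching bounds on the doubly logarithmic scale.

A fixed number of stations leads to different questions. Stability in that setting is studied in [1, 10, 11], and a different form of metastability in [4].

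### 1.2. Mathematical model

**Definition 1.1 (Internal model).** Let $1=W_0\le W_1\le\cdots$ be real numbers with $W_k\to\infty$, called *windows*, and put $p_k=1/W_k$. The system starts empty. In each slot $t=0,1,2,\dots$ a $\mathrm{Poisson}(\lambda)$ number of packets arrives at *level* $0$. Then every packet at level $k$ is sent with probability $p_k$, independently. If exactly one packet is sent, it leaves. Otherwise each packet that was sent moves up one level.

We call this model *internal* because the chance that a packet leaves is set by the other packets. In the *external* models used below, this chance is prescribed and packets evolve independently.

**Definition 1.2 (Noise, throughput and lifetime).**

- The *noise* $S(t)$ is the sum of the sending probabilities of the packets waiting at the start of slot $t$, before the new arrivals.
- The *throughput* $\vartheta(t)$ is the probability that a packet leaves in slot $t$.
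- The *lifetime* is $\tau=\sup\{t\ge0: S(t)\le1\}$.

Thus $\tau$ is the last slot in which the conditional expected number of retransmissions is at most one.

**Definition 1.3 (Regular windows).** The windows are *regular* if there are $\alpha>0$ and $\rho\ge0$ such that $W_k\ge k^\alpha$ for large $k$, and

$$\lim_{k\to\infty}\frac{\log W_{\lfloor xk\rfloor}}{\log W_k}=x^\rho,\qquad x>0. \tag{1.1}$$

Polynomial, stretched exponential and exponential windows are all regular. We write $W_x=W_{\lfloor x\rfloor}$ for real $x$, and put

$$\Lambda=\log(1/\lambda),\qquad \ell=\Lambda/\lambda .$$

We call $\ell$ the *critical level*. Unless stated otherwise, limits are taken as $\lambda\downarrow0$ with the windows fixed.

### 1.3. Main theorems

**Theorem 1.4 (Lifetime).** *For regular windows,*

$$\log\log\mathbb E[\tau]=[1+o(1)]\log W_\ell .$$

*Moreover, for every $\eta>0$,*

$$\mathbb P\Big(\exp\big(W_\ell^{1-\eta}\big)\le\tau\le\exp\big(W_\ell^{1+\eta}\big)\Big)\to1 .$$

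At the same time scale the throughput drops from the whole offered load to a vanishing part of it.

**Theorem 1.5 (Throughput before and after the transition).** *For regular windows and every $\eta>0$, uniformly in the indicated ranges of $t$,*

$$\frac{\vartheta(t)}{\lambda}\to\begin{cases}1,& t\le\exp(W_\ell^{1-\eta}),\\[2pt] 0,& t\ge\exp(W_\ell^{1+\eta}).\end{cases}$$

**Corollary 1.6 (Three families of protocols).**

(i) *If $W_k=(k+1)^\alpha$ with $\alpha>0$, then there are constants $c,C>0$ such that, for small $\lambda$,*
$$c\,\ell^\alpha\le\log\mathbb E[\tau]\le C\,\ell^\alpha\Lambda^2 .$$

(ii) *If $W_k=\exp(k^\beta)$ with $\beta>0$, then $\log\log\mathbb E[\tau]\sim\ell^\beta$.*

(iii) *If $W_k=b^k$ with $b>1$, then*
$$\log\log\mathbb E[\tau]\sim\frac{\log b}{\lambda}\,\log\frac1\lambda .$$

### 1.4. Discussion and outline

**Theorems.** To leading order the lifetime depends on the protocol through the single window $W_\ell$, and $\ell$ is the same for all protocols. Exponential backoff outlives polynomial backoff by a whole exponential. This reverses the ranking for a fixed number of stations, where superlinear polynomial backoff is stable at every load below one and binary exponential backoff is not [11]. Our lower bound (Proposition 4.1) does not require regularity.

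**Interpretation of the critical level.** The following heuristic is not used in the proofs. Suppose that a jam has lasted long enough for packets to make $L$ attempts. The noise is then about $A=\lambda L$, and packets leave at rate about $Ae^{-A}$. The jam sustains itself once this rate is below $\lambda$, which requires $A\approx\Lambda$, that is, $L\approx\ell$. It takes roughly $W_\ell$ packets to block the channel for that long, and such a burst has probability $\exp(-W_\ell^{1+o(1)})$. The main difficulty is to show that there is no substantially cheaper route to a jam.

**Proofs.** The strategy comes from Borst, den Hollander, Nardi and Sfragara [3]. They obtain the transition time of a queue-based protocol by sandwiching its state-dependent rates between externally prescribed ones, on a large-deviation event of good behavior. Here the state-dependent quantity is the success probability of an attempt.

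For the lower bound on $\tau$, we let all attempts fail up to a level slightly below $\ell$. This still leaves a fraction $\lambda^{1-\epsilon}$ of the slots free. We use those slots as an external environment for the packets at higher levels, and compare the two models through exponential moments.

The upper bound follows the scheme of Aldous [2], to whom the jammed model of Section 2 is due. Treating departed packets as a separate population to be subtracted is an idea also found in [9], and the expected number of attempts $n(t)$ is the quantity used in [13]. Our addition is to carry this scheme out down to the critical level, for all regular windows.

**Open problems.** We identify $\log\mathbb E[\tau]$ only up to a factor $W_\ell^{o(1)}$. We expect $\tau/\mathbb E[\tau]$ to be asymptotically exponential, but do not prove this. Non-monotone windows are not covered.

**Outline.** Section 2 collects bounds for the jammed model, and Section 3 compares the internal model with the external ones. Section 4 derives the theorems. Two estimates are deferred to Appendices A and B.

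## 2. Bounds for the jammed model

Fix $\epsilon\in(0,\frac1{20}]$. From now on $\lambda$ is small enough, depending on $\epsilon$ and the windows.

Give each packet a *schedule* $u_0<u_1<\cdots$. Here $u_0$ is its arrival slot, and the gaps $u_k-u_{k-1}$ are independent and geometric on $\{1,2,\dots\}$ with means $W_k$. We call $u_k$ the attempt at level $k$. In the internal model, a packet follows its schedule until the first attempt at which it is the only sender. In the *jammed model* it follows its schedule forever. Let $\mathcal F_t$ be generated by the arrivals and scheduled attempts in the slots before $t$.

The packets with their schedules form a Poisson process. Hence, for each $k$, the scheduled attempts at level $k$ form a Poisson process of intensity at most $\lambda$ per slot. The numbers $X_k(t)$ of packets at the levels $k\ge1$ in the jammed model, at the start of slot $t$, are independent Poisson variables with

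$$\mathbb E[X_k(t)]\le\lambda W_k. \tag{2.1}$$

**Lemma 2.1 (Monotonicity).** *For all $t$, $\vartheta(t)\le\lambda$.*

*Proof.* Adding packets to the internal model never makes a packet leave earlier. This follows by induction on $t$: if a packet present in both systems is the only sender in the larger one, then it is the only sender in the smaller one.

Let $B(t)$ be the number of waiting packets. Deleting the arrivals of slot $0$ shows that $B(t+1)$ stochastically dominates $B(t)$. Hence $\lambda-\vartheta(t)=\mathbb E[B(t+1)]-\mathbb E[B(t)]\ge0$. $\square$

We use the following standard Chernoff bounds. Let $Z$ be a sum of independent terms in $[0,r]$, where some or all of the terms may be indexed by the points of a Poisson process. For $0<\eta\le1$,

$$\begin{aligned}\mathbb P(Z\ge(1+\eta)z)&\le e^{-\eta^2z/(3r)}&&\text{if }\mathbb E[Z]\le z,\\ \mathbb P(Z\le(1-\eta)z)&\le e^{-\eta^2z/(2r)}&&\text{if }\mathbb E[Z]\ge z.\end{aligned} \tag{2.2}$$

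Next, let $Z_u$ be $\mathcal F_{u+1}$-measurable and, given $\mathcal F_u$, a sum of independent indicators with total mean $s_u$. Then $\exp\sum_u[(1-e^{-\theta})s_u-\theta Z_u]$ is a supermartingale for $\theta>0$. So, for sums over a fixed finite interval,

$$\mathbb P\Big(\sum_uZ_u\le x,\ \sum_us_u\ge y\Big)\le\exp\big(\theta x-(1-e^{-\theta})y\big). \tag{2.3}$$

We now set the scales for the lower bound:

$$L=\lfloor(1-6\epsilon)\ell\rfloor,\qquad w=\Big\lceil\frac{W_L}{50\lambda}\Big\rceil,\qquad a=\lambda^{1-\epsilon},\qquad t^*=\big\lfloor e^{\epsilon^2W_L/200}\big\rfloor .$$

Let $k_0$ be the first level with $p_{k_0}\le\epsilon$, which does not depend on $\lambda$, and put

$$\Sigma(t)=\sum_{k_0\le k<L}p_kX_k(t).$$

**Definition 2.2 (Open slots and entries).** Levels below $L$ are *low* and the others are *high*. A slot is *open* if no low attempt is scheduled in it, and $O$ is the set of open slots. The *entry* of a packet is the slot $u_{L-1}+1$, in which it reaches level $L$ in the jammed model. We write $\mathcal G$ for the $\sigma$-field generated by all arrivals and all scheduled low attempts.

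**Definition 2.3 (Good behavior).** Divide time into *blocks* $[jw,(j+1)w)$. Let $\mathcal E\in\mathcal G$ be the event that every block meeting $[0,t^*]$ contains at most $2\lambda w$ entries and at least $aw$ open slots.

**Proposition 2.4 (Good behavior is typical).** $\mathbb P(\mathcal E)\to1$.

The proof is in Appendix A.

## 3. Comparing the internal and the external models

Section 3.1 shows that the high levels stay quiet up to time $t^*$. Section 3.2 shows that a large enough burst keeps the noise high forever.

### 3.1. The upper external model

Put $\kappa=e^{-6}$.

**Definition 3.1 (Upper external model).** Condition on $\mathcal G$. At each entry a packet appears at level $L$, and these packets evolve independently. A packet at level $k$ is sent with probability $p_k$. If it is sent in an open slot, it leaves with probability $\kappa$. After any attempt at which it does not leave, it moves up one level. Let $h(t)$ be the expected noise of this model in slot $t$, given $\mathcal G$.

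**Proposition 3.2 (Mean noise).** *On $\mathcal E$ we have $h(t)\le\frac1{10}$ for all $t\le t^*$.*

The proof is in Appendix B. Let $H(t)$ be the part of the internal noise $S(t)$ that comes from high levels, and put $\zeta=\inf\{t:H(t)>1\}$.

**Proposition 3.3 (Comparison with the upper external model).** $\mathbb P(\zeta\le t^*)\to0$.

*Proof.* Condition on $\mathcal G$ and assume that $\mathcal E$ holds. This does not change the law of the gaps at high levels. Fix $t\le t^*$.

Consider a packet of the upper external model that is at level $k\ge L$ at the start of slot $u\le t$. Let $P$ be its sending probability in slot $t$, with $P=0$ if it has left, and define

$$f_u(k)=\mathbb E\big[e^{W_LP}\big]\in[1,e].$$

In the internal model put

$$\Pi_u=\prod_if_u(k_i)\prod_{v\in(u,t]}f_v(L).$$

The first product runs over the high packets present at the start of slot $u$, with levels $k_i$. The second runs over the entries $v$, with multiplicity. We claim that

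$$\mathbb E[\Pi_{u+1}\mid\mathcal F_u\vee\mathcal G]\le\Pi_u\qquad\text{on }\{H(u)\le1\},\quad u<t. \tag{3.1}$$

An entry at $u+1$ keeps its factor if the packet is still present in the internal model. Otherwise the factor, which is at least $1$, is dropped. So it suffices to treat the first product. Put

$$y_i=(1-p_{k_i})f_{u+1}(k_i),\qquad x_i=y_i+p_{k_i}f_{u+1}(k_i+1),\qquad d_i=p_{k_i}\big(f_{u+1}(k_i+1)-1\big).$$

By Definition 3.1, $f_u(k_i)=x_i-\kappa\,1_O(u)\,d_i$.

If $u$ is not open, the expected product after slot $u$ is at most $\prod_ix_i$, because a departure only removes a factor. This gives (3.1).

If $u$ is open, no low packet is sent, so a high packet leaves exactly when no other high packet is sent with it. The expected product is then

$$\prod_ix_i-\sum_id_i\prod_{j\ne i}y_j .$$

Since $p_{k_j}\le\frac12$, we have $x_j/y_j\le1+2e\,p_{k_j}$. On $\{H(u)\le1\}$ this gives

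$$\prod_{j\ne i}y_j\ge e^{-2e}\prod_{j\ne i}x_j\ge\kappa\prod_{j\ne i}x_j .$$

The expected product is therefore at most

$$\Big(\prod_ix_i\Big)\Big(1-\kappa\sum_i\frac{d_i}{x_i}\Big)\le\prod_i(x_i-\kappa d_i),$$

which proves (3.1).

Thus $(\Pi_{u\wedge\zeta})_{u\le t}$ is a non-negative supermartingale. We have $e^y-1\le(e-1)y$ on $[0,1]$, so Proposition 3.2 gives

$$\Pi_0\le\exp\Big(\sum_{v\le t}(f_v(L)-1)\Big)\le e^{(e-1)W_Lh(t)}\le e^{W_L/5}.$$

On $\{\zeta=t\}$ we have $\Pi_t=e^{W_LH(t)}>e^{W_L}$. Hence $\mathbb P(\zeta=t\mid\mathcal G)\le e^{-4W_L/5}$ on $\mathcal E$. Sum over $t\le t^*$ and apply Proposition 2.4. $\square$

### 3.2. The jammed model after a burst

In this subsection the windows are regular. Put

$$L^+=\lfloor(1+12\epsilon)\ell\rfloor,\qquad M=\big\lceil2\Lambda W_{L^+}/\epsilon\big\rceil,\qquad\delta=\lambda^{1+4\epsilon}.$$

A *burst* is a slot with at least $M$ arrivals.

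When $S(t)\ge1$, apply (2.3) to the single slot $t$ with $\theta=\log S(t)$. This shows that at most one waiting packet is sent with conditional probability at most $S(t)e^{1-S(t)}$. Consequently

$$\mathbb P(\text{a packet leaves in slot }t\mid\mathcal F_t)\le\delta\qquad\text{on }\{S(t)\ge(1+5\epsilon)\Lambda\}. \tag{3.2}$$

**Proposition 3.4 (A burst jams the channel).** *Start the internal model from any finite state, and condition on a burst in slot $0$. Let*

$$\xi=\inf\{t\ge1:S(t)<(1+5\epsilon)\Lambda\}.$$

*Then $\mathbb E[\xi\,1\{\xi<\infty\}]\to0$, uniformly in the initial state.*

*Proof.* Let $N(u)$ be the number of attempts that a packet makes in its first $u$ slots in the jammed model, and let $n(u)=\mathbb E[N(u)]$. Fix $t\ge1$ and put

$$m=\max\{(1+10\epsilon)\ell,\ n(t)\},\qquad V_t=W_{\epsilon m},\qquad g(k)=\min\{p_k,1/V_t\}.$$

The function $g$ is non-increasing.

We track $M$ packets of the burst and all packets that arrive in slots $1,\dots,t-1$. Let $J$ be the sum of $g$ over their levels in the jammed model at the start of slot $t$. Let $G$ be the part of $J$ due to tracked packets that have already left the internal model. Then

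$$S(t)\ge J-G. \tag{3.3}$$

*Step 1: the jammed noise.* With $\gamma=\sum_{u=1}^{t-1}\mathbb E[g(N(u))]$, we have

$$\mathbb E[J]=M\,\mathbb E[g(N(t))]+\lambda\gamma .$$

The expected number of attempts at levels at least $\lfloor\epsilon m\rfloor\ge1$ in the first $t$ slots of a packet is at most $\gamma$. The expected total number of attempts is at least $\gamma$. Hence

$$n(t)-\epsilon m\le\gamma\le n(t)\le m .$$

If $m=n(t)$, it follows that $\mathbb E[J]\ge(1-\epsilon)\lambda m$. Otherwise $n(t)<(1+10\epsilon)\ell$, and Markov's inequality gives

$$\mathbb P(N(t)\le L^+)\ge1-\frac{1+10\epsilon}{1+12\epsilon}\ge\epsilon .$$

Then $\mathbb E[J]\ge M\epsilon/W_{L^+}\ge2\Lambda\ge\lambda m$. In both cases (2.2), with $r=1/V_t$, yields

$$\mathbb P\big(J\le(1-\epsilon)^2\lambda m\big)\le\exp\big(-\tfrac12\epsilon^2(1-\epsilon)\lambda mV_t\big)\le e^{-V_t}. \tag{3.4}$$

The last inequality holds because $\lambda m\ge\Lambda\to\infty$.

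*Step 2: the departed packets.* No packet leaves in slot $0$. For $u\ge1$, let $Y_u$ indicate that $u<\xi$ and that a packet leaves in slot $u$. By (3.2), $\mathbb E[Y_u\mid\mathcal F_u]\le\delta$.

Given the whole internal process, the unused parts of the schedules of departed packets are independent and have their original laws. A packet that leaves in slot $u$ has jammed level at least $1=N(1)$ at the start of slot $u+1$. Levels rise by at most one per slot, so its jammed level at time $t$ stochastically dominates $N(t-u)$.

Put $c_u=(e-1)V_t\,\mathbb E[g(N(t-u))]$. Since $g$ is non-increasing and $V_tg\le1$, this packet contributes a factor of conditional mean at most $1+c_u$ to $e^{V_tG}$. Therefore

$$\mathbb E\big[e^{V_tG}1\{\xi\ge t\}\big]\le\mathbb E\prod_{u=1}^{t-1}(1+c_uY_u)\le\prod_{u=1}^{t-1}(1+\delta c_u)\le e^{2\delta V_t\gamma}.$$

As $\gamma\le m$ and $\delta=o(\lambda)$, Markov's inequality gives

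$$\mathbb P(G\ge\epsilon\lambda m,\ \xi\ge t)\le e^{-\epsilon\lambda mV_t/2}\le e^{-V_t}. \tag{3.5}$$

*Step 3: summation.* Because $\epsilon\le\frac1{20}$,

$$\big((1-\epsilon)^2-\epsilon\big)\lambda m\ge(1-3\epsilon)(1+10\epsilon)\Lambda\ge(1+5\epsilon)\Lambda .$$

So (3.3)–(3.5) imply $\mathbb P(\xi=t)\le2e^{-V_t}$.

It remains to bound $V_t$ from below. Put $j=\lceil2m\rceil+1$. A packet needs on average $\sum_{k<j}W_k\le jW_j$ slots to make $j$ attempts. If $t\ge2jW_j$, then $\mathbb P(N(t)\ge j)\ge\frac12$, and so $n(t)\ge j/2>m$, which is false. Hence $t<2jW_j$.

By regularity, $2jW_j\le W_{\epsilon m}^{\,C}$ for a constant $C$ that does not depend on $t$ or $\lambda$. Thus $V_t\ge\max\{W_{\epsilon\ell},t^{1/C}\}$, and

$$\mathbb E[\xi\,1\{\xi<\infty\}]\le\sum_{t\ge1}2t\exp\big(-\max\{W_{\epsilon\ell},t^{1/C}\}\big).$$

The right-hand side tends to zero by dominated convergence. $\square$

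## 4. Transition times

We turn the comparisons of Section 3 into a lower and an upper bound on the lifetime, and then combine the two.

### 4.1. Before the transition

Proposition 3.3 controls only the high levels. The bound $\vartheta(t)\le\lambda$ then forces the low levels to be quiet as well.

**Proposition 4.1 (The working phase).** *For all non-decreasing unbounded windows,*

$$\max_{t\le t^*}\mathbb E[S(t)\wedge1]\to0 .$$

*Proof.* Let $\mathcal A_t$ be the event that

$$H(t)\le1,\qquad X_k(t)=0\ \text{ for }1\le k<k_0,\qquad\Sigma(t)\le(1+\epsilon)\lambda L .$$

By (2.1), $\Sigma(t)$ has mean at most $\lambda L$ and variance at most $\epsilon\lambda L$. Chebyshev's inequality and Proposition 3.3 give, for $t\le t^*$,

$$\mathbb P(\mathcal A_t^c)\le\mathbb P(\zeta\le t^*)+\lambda\sum_{k<k_0}W_k+\frac1{\epsilon\lambda L}\to0 .$$

On $\mathcal A_t$ every waiting packet has sending probability at most $\epsilon$, and $S(t)\le(1+\epsilon)\lambda L+1$. Note that $1-p\ge e^{-(1+\epsilon)p}$ for $p\le\epsilon$, and that $(1+\epsilon)^2(1-6\epsilon)\le1-4\epsilon$. So, on $\mathcal A_t$, the conditional probability of no arrival and exactly one retransmission is at least

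$$e^{-\lambda}S(t)\,e^{-(1+\epsilon)S(t)}\ge e^{-3}\lambda^{1-4\epsilon}S(t).$$

By Lemma 2.1, $\mathbb E[S(t)1_{\mathcal A_t}]\le e^3\lambda^{4\epsilon}$. The claim follows. $\square$

### 4.2. After the transition

**Proposition 4.2 (The jammed phase).** *For regular windows there is a random slot $\bar\tau$ such that $S(t)\ge(1+5\epsilon)\Lambda$ for all $t>\bar\tau$, and*

$$\log\mathbb E[\bar\tau]\le M\log(M/\lambda)+3 .$$

*Proof.* Each slot is a burst, independently of the past, with probability

$$q\ge e^{-\lambda}\lambda^M/M!\ge e^{-1}(\lambda/M)^M .$$

A *trial* consists of waiting for a burst and then running until the corresponding time $\xi$ of Proposition 3.4. If $\xi<\infty$, a new trial starts at that time. Let $\bar\tau$ be the slot of the burst in the first trial with $\xi=\infty$.

Given the past, each trial has $\xi=\infty$ with probability at least $\frac12$, and contributes at most $1/q+\frac12$ to $\bar\tau$ in expectation. Hence $\mathbb E[\bar\tau]\le2(1/q+\frac12)\le3/q$. $\square$

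### 4.3. Proofs of the main theorems

*Proof of Theorems 1.4 and 1.5.* It suffices to treat $\eta\in(0,1)$. Choose $\epsilon$ so small that

$$(1-6\epsilon)^\rho>1-\eta/2,\qquad(1+12\epsilon)^\rho<1+\eta/2 .$$

By (1.1), $W_L\ge W_\ell^{1-\eta/2}$ and $W_{L^+}\le W_\ell^{1+\eta/2}$ for small $\lambda$. Since $W_\ell\ge\lambda^{-\alpha}$, the factors $\Lambda$ and $\log(M/\lambda)$ are both $W_\ell^{o(1)}$. Therefore

$$t^*\ge\exp\big(W_\ell^{1-\eta}\big),\qquad\mathbb E[\bar\tau]\le\exp\big(W_\ell^{1+2\eta/3}\big). \tag{4.1}$$

Proposition 4.1 gives $\mathbb P(\tau\ge t^*)\ge\mathbb P(S(t^*)\le1)\to1$, and Proposition 4.2 gives $\tau\le\bar\tau$. Theorem 1.4 follows from (4.1) and Markov's inequality.

A packet leaves in slot $t$ whenever there is exactly one arrival and no retransmission. Together with Lemma 2.1, this gives

$$\lambda e^{-\lambda}\big(1-\mathbb E[S(t)\wedge1]\big)\le\vartheta(t)\le\lambda .$$

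The first half of Theorem 1.5 now follows from Proposition 4.1. For $t\ge\exp(W_\ell^{1+\eta})$, (3.2) and (4.1) give

$$\vartheta(t)\le\delta+\mathbb P(\bar\tau\ge t)\le\lambda^{1+4\epsilon}+\exp\big(-\tfrac12W_\ell^{1+\eta}\big)=o(\lambda),$$

which is the second half. $\square$

*Proof of Corollary 1.6.* Parts (ii) and (iii) are cases of Theorem 1.4. For (i), fix $\epsilon=\frac1{20}$ and use $t^*/2\le\mathbb E[\tau]\le\mathbb E[\bar\tau]$. Here $\log t^*$ is of order $\ell^\alpha$, $M$ is of order $\Lambda\ell^\alpha$, and $\log(M/\lambda)$ is of order $\Lambda$. $\square$

## Appendix A. The open slots

*Proof of Proposition 2.4.* Fix a block $I$. The number of entries in $I$ is Poisson with mean at most $\lambda w$. It exceeds $2\lambda w$ with probability at most $e^{-\lambda w/3}$.

Let $Z'$ be the number of attempts scheduled in $I$ at levels below $k_0$. Let $Z''$ be the number at levels in $[k_0,L)$. One packet contributes at most $k_0$ to $Z'$ and at most $L$ to $Z''$. The means are at most $\lambda k_0w$ and $\lambda Lw$. By (2.2),

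$$Z'\le2\lambda k_0w,\qquad Z''\le(1+\epsilon)\lambda Lw, \tag{A.1}$$

except with probability $2e^{-\epsilon^2\lambda w/3}$.

Given $\mathcal F_u$, the attempts in slot $u$ that count towards $Z''$ are independent, with total mean $\Sigma(u)$. Apply (2.3) with $\theta=\epsilon$, and use

$$(1-e^{-\epsilon})(1+3\epsilon)-\epsilon(1+\epsilon)\ge\epsilon^2 .$$

Outside a further event of probability at most $e^{-\epsilon^2\lambda Lw}$, we obtain

$$\sum_{u\in I}\Sigma(u)\le(1+3\epsilon)\lambda Lw. \tag{A.2}$$

Let $F_u$ indicate that slot $u$ has no attempt at a level in $[k_0,L)$. These levels have $p_k\le\epsilon$, so $\mathbb E[F_u\mid\mathcal F_u]\ge e^{-(1+\epsilon)\Sigma(u)}$. We also have $(1+\epsilon)(1+3\epsilon)(1-6\epsilon)\le1-2\epsilon$. Under (A.2), Jensen's inequality therefore gives

$$\sum_{u\in I}\mathbb E[F_u\mid\mathcal F_u]\ge w\,e^{-(1+\epsilon)(1+3\epsilon)\lambda L}\ge w\lambda^{1-2\epsilon}.$$

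Apply (2.3) once more, with $\theta=\log2$. Outside a further event of probability at most $\exp(-w\lambda^{1-2\epsilon}/8)$, we get $\sum_{u\in I}F_u\ge\frac12w\lambda^{1-2\epsilon}$. By (A.1), the number of open slots in $I$ is then at least

$$\tfrac12w\lambda^{1-2\epsilon}-2\lambda k_0w\ge aw .$$

Since $\lambda w\ge W_L/50$, the block fails with probability at most $5e^{-\epsilon^2W_L/150}$. There are at most $t^*+1$ blocks to consider, so $\mathbb P(\mathcal E^c)\to0$. $\square$

## Appendix B. The noise in the upper external model

*Proof of Proposition 3.2.* Work on $\mathcal E$, conditionally on $\mathcal G$, and let $t\le t^*$. Let $K>L$ be the first level with $W_K>w$. We treat the levels below $K$ and the remaining levels separately.

*Levels in $[L,K)$.* Let $x\in(0,1]$, and consider a packet with entry $v\le t$. Suppose that it is present at time $t$ with sending probability at least $x$. Sending probabilities do not increase, so it had a chance of at least $\kappa x$ to leave in each open slot of $[v,t)$. This event therefore has probability at most $\exp(-\kappa x\,|O\cap[v,t)|)$.

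There are at most $4\lambda w$ entries in the block of $t$ and the preceding block together. For an entry $i+1$ blocks before the block of $t$, the interval $[v,t)$ contains at least $iaw$ open slots. So the expected number of packets present at time $t$ with sending probability at least $x$ is at most

$$4\lambda w+2\lambda w\sum_{i\ge1}e^{-\kappa xiaw}\le4\lambda w+\frac{2\lambda}{\kappa ax}. \tag{B.1}$$

For $p\le1/W_L$ we have

$$p\,1\{p\ge1/w\}=\int_0^{1/W_L}1\{p\ge x\vee(1/w)\}\,dx .$$

By (B.1), the levels in $[L,K)$ thus contribute to $h(t)$ at most

$$\frac{4\lambda w}{W_L}+\frac{2\lambda}{\kappa a}\Big(1+\log\frac w{W_L}\Big)=\frac4{50}+O(\lambda^\epsilon\Lambda). \tag{B.2}$$

*Levels from $K$ on.* Let $\phi_k(t)$ be the expected number of attempts at level $k$ in slot $t$. It equals the contribution of level $k$ to $h(t)$. Put $\bar\phi_k=\max_{t\le t^*}\phi_k(t)$.

To bound $\bar\phi_K$, ignore departures. The attempt at level $K$ then occurs in slot $v+D+D'$. Here $v$ is the entry, $D'$ is geometric with parameter $p_K<1/w$, and $D\ge0$ is independent of $D'$ with a law that does not depend on $v$. Fix the value of $D$ and sum over the entries block by block, as in (B.1). This gives

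$$\bar\phi_K\le4\lambda w\,p_K+2\lambda w\,p_K\sum_{i\ge1}e^{-p_Kiw}\le6\lambda. \tag{B.3}$$

For $k\ge K$ and $p=p_{k+1}<1/w$,

$$\phi_{k+1}(t)=\sum_{u<t}\phi_k(u)\,\big(1-\kappa1_O(u)\big)\,p(1-p)^{t-1-u}.$$

Extend the sum to negative $u$ by putting $\phi_k(u)=0$ there and declaring these slots open. The weights $p(1-p)^{t-1-u}$ then add up to one. The $i$-th block before the block of $t$ contains at least $aw$ open slots, all within distance $(i+1)w$ of $t$. So the open slots carry total weight at least

$$awp\sum_{i\ge1}(1-p)^{(i+1)w}=\frac{awp\,(1-p)^{2w}}{1-(1-p)^w}\ge a(1-1/w)^{2w}\ge\frac a{16}.$$

Hence $\bar\phi_{k+1}\le(1-\kappa a/16)\bar\phi_k$. With (B.3), this gives

$$\sum_{k\ge K}\bar\phi_k\le\frac{96\lambda}{\kappa a}=O(\lambda^\epsilon).$$

Adding (B.2), we obtain $h(t)\le\frac4{50}+o(1)\le\frac1{10}$, uniformly in $t\le t^*$. $\square$
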